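\documentclass{amsart}

\usepackage{amssymb}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\pp{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Recognising cohomology projective spaces]{Recognising cohomology
  projective spaces\\ from the two-skeleton of a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bredon showed that the fixed point components of an equivariantly formal
  torus action on a space with singly generated cohomology again have singly
  generated cohomology. Partial converses, for manifolds and tori of rank at
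  least four, are due to Kennard--Wiemeler--Wilking and Nienhaus.
  We prove the converse for all ranks and all finite complexes: it is enough
  to test the subtori of codimension at most two, and this bound is optimal.
  The same holds for $2$-tori with $\FF_2$~coefficients and, for smooth actions
  with connected isotropy groups, with integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, $G$ is either a torus~$T=(S^1)^d$ or a $2$-torus~$(\ZZ/2)^d$,
where $d\ge1$. Until further notice, cohomology is taken with coefficients
in~$k=\QQ$ in the first case and in~$k=\FF_2$ in the second, so that
$A=H^*(BG)$ is a polynomial ring in $d$~variables.
All $G$-spaces are finite $G$-CW~complexes. We call such a space~$X$
\emph{equivariantly formal} if $H_G^*(X)$ is free over~$A$.

A \emph{subgroup of corank~$r$} is a subtorus of codimension~$r$ if $G=T$,
and a subgroup of index~$2^r$ if $G$ is a $2$-torus.
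An \emph{$r$-face} of~$X$ is a connected component of~$X^K$ for some
subgroup~$K$ of corank at most~$r$.
A graded $k$-algebra is \emph{monogenic} if it is isomorphic to~$k[u]/(u^n)$
for some~$n\ge1$ and some~$u$ of positive degree.

Spheres and projective spaces have monogenic cohomology, and by a theorem of
Bredon \cite[Chapter~VII]{Bredon} this property passes from an equivariantly
formal space to its faces. We address the problem of going back from the faces
to the space.

\begin{theorem}\label{main}
  For a connected $G$-space~$X$ the following conditions are equivalent:
  \def\theenumi{\roman{enumi}}
  \begin{enumerate}
  \item \label{global}
    $X$ is equivariantly formal, and $H^*(X)$ is monogenic.
  \item \label{local}
    $X$ is equivariantly formal, and $H^*(Y)$ is monogenic for every
    $2$-face~$Y$.
  \item \label{reflexive}
    $H_G^*(X)$ is a reflexive $A$-module, and every $2$-face~$Y$ is $G$-stable
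    and equivariantly formal with $H^*(Y)$ monogenic.
  \end{enumerate}
  If $G$ is a $2$-torus, then these conditions imply that $H^*(X;\FF_2)$ is the
  cohomology ring of a point, a sphere, a real, complex or quaternionic
  projective space, or the Cayley plane.
\end{theorem}

The new part is that \eqref{local} and~\eqref{reflexive} imply~\eqref{global}.
For tori, reflexivity of~$H_T^*(X)$ is equivalent to the exactness of the
Chang--Skjelbred sequence \cite{ChangSkjelbred},~\cite{AlldayFranzPuppe};
in general it is weaker than freeness. The examples in Section~\ref{examples}
show that one can replace neither $2$-faces by $1$-faces nor ``reflexive'' by
``torsion-free''.

Over the integers one gains a dimension: the $2$-faces need only be known
rationally.

\begin{theorem}\label{integral}
  Let $X$ be a closed connected smooth $T$-manifold with connected isotropy
  groups such that $H^*(X;\ZZ)$ is torsion-free and vanishes in odd degrees.
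  Assume that $H^*(Y;\ZZ)$ is monogenic for every $1$-face~$Y$ and that
  $H^*(Y;\QQ)$ is monogenic for every $2$-face~$Y$.
  Then $H^*(X;\ZZ)$ is the cohomology ring of a point or of a simply connected
  compact symmetric space of rank one.
\end{theorem}

The problem comes from the study of positively curved manifolds with symmetry,
where geometry gives information about fixed point components and one wants to
deduce the cohomology of the manifold itself,
see \cite{GoertschesWiemeler}, \cite{KWW}, \cite{Nienhaus}
and~\cite{NienhausWulle}. Let $M$ be a closed connected oriented manifold of
even dimension with vanishing odd Betti numbers and an effective smooth action
of~$T$. Kennard--Wiemeler--Wilking \cite[Theorem~B]{KWW} proved that for~$d\ge4$
it has the rational cohomology of a rank one symmetric space under either of the
following assumptions:
\begin{itemize}
\item[(a)] all $3$-faces are rational spheres or complex or quaternionic
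  projective spaces;
\item[(b)] all $2$-faces are of this form, and $\chi(M)=\chi(C)$ for some rank
  one symmetric space~$C$ of the same dimension as~$M$.
\end{itemize}
Nienhaus \cite[Theorem~C]{Nienhaus} removed the condition on the Euler
characteristic from~(b) for~$d\ge5$. In~\cite{KWW} the weights of the action are
compared with those of a linear model, following
Hsiang--Su~\cite{HsiangSu} and Goertsches--Wiemeler~\cite{GoertschesWiemeler}.
Theorem~\ref{main} needs no assumption on the rank, the Euler characteristic or
the degrees of the generators, and no manifold structure.
In particular, it gives part~(b) in every rank.

\begin{corollary}\label{euler}
  Let $M$ be a closed connected oriented $T$-manifold with vanishing odd Betti
  numbers all of whose $2$-faces have monogenic rational cohomology.
  Then $H^*(M;\QQ)$ is monogenic. If $\chi(M)=\chi(C)$ for a simply connected
  compact rank one symmetric space~$C$ of the same dimension, then
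  $H^*(M;\QQ)\cong H^*(C;\QQ)$.
\end{corollary}

Instead of using a linear model, we filter $H_G^*(X)$ by the order of vanishing
along the fixed point set. The successive quotients are principal ideals outside
a subset of codimension three, and this forces the filtration to split.
The splitting argument is the one behind Horrocks' theory of vector bundles on
punctured spectra~\cite{Horrocks}. A reduction to two-dimensional slices was
used by Guillemin--Zara~\cite{GuilleminZara} to construct triangular bases for
the cohomology of GKM graphs. The counting argument in Lemma~\ref{constant}
extends the combinatorial analysis of the one-skeleton in
\cite{GoertschesWiemeler} and~\cite{KWW}.

\begin{remark}\label{limitation}
  With $\FF_2$ or integer coefficients, the degree of the generator is restricted
  by the solution of the Hopf invariant one problem. With rational coefficients
  our method expresses this degree in terms of the $1$-faces
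  (Remark~\ref{degree}), but does not bound it. Thus for~$d=3$ and~$d=4$ we prove
  that the manifold in~(b) has monogenic cohomology whatever its Euler
  characteristic. We do not decide whether a rational projective space other
  than the classical ones can occur there.
\end{remark}

\section{Some commutative algebra}\label{algebra}

\noindent
In this section $k$ is a field or~$\ZZ$, and $A=k[t_1,\ldots,t_d]$ is graded by
giving the variables positive degrees. All $A$-modules are finitely generated.

\begin{lemma}\label{splitting}
  Let $M$ be a reflexive $A$-module and $\lambda\colon M\to A$ a linear map whose
  kernel is free. Let $0\ne D\in A$ be such that $\lambda(M)_\pp=DA_\pp$ for all
  primes~$\pp$ of height at most~$2$. Then $\lambda(M)=DA$.
\end{lemma}

\begin{proof}
  Write $J=\lambda(M)$. Since $A$ is normal, the primes of height one already
  give $J\subset DA$. The quotient~$C=DA/J$ is supported in height at
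  least~$3$, and $A$ is regular. Hence $\Ext_A^i(C,A)=0$ for~$i\le2$, and
  $$
    \Hom_A(DA,A)\cong\Hom_A(J,A),\qquad\Ext^1_A(J,A)\cong\Ext^2_A(C,A)=0.
  $$
  Because $\ker\lambda$ is free, the second formula shows that $J$ is a direct
  summand of~$M$, hence reflexive. By the first formula, its double dual
  is~$DA$.
\end{proof}

Consider the graded $A$-algebra
\begin{equation}\label{Rbar}
  \bar R=\prod_{i=1}^s A[z_i]/(z_i^{n_i}),
\end{equation}
where $n_i\ge1$ and each~$z_i$ has positive degree. Its rank is
$N=n_1+\cdots+n_s$. We fix a set~$\Omega$ of $N$~elements, $n_i$ of which are
said to \emph{lie over~$i$}. For~$r\in\bar R$ and $a\in\Omega$ over~$i$, let
$r(a)\in A$ be the constant term of the $i$-th component of~$r$.
For distinct~$a,b\in\Omega$ we define an $A$-linear map
$\partial_{ab}\colon\bar R\to A$ and a number~$\delta_{ab}$ as follows.
\begin{itemize}
\item If $a$ and~$b$ lie over different indices, then
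  $\partial_{ab}r=r(a)-r(b)$ and $\delta_{ab}=0$.
\item If both lie over~$i$, then $\partial_{ab}r$ is the coefficient of~$z_i$ in
  the $i$-th component of~$r$, and $\delta_{ab}=\deg z_i$.
\end{itemize}
In either case $\partial_{ab}$ lowers degrees by~$\delta_{ab}$, and
\begin{equation}\label{principal}
  \partial_{ab}(A[u])=(\partial_{ab}u)\,A\qquad\text{for all~$u\in\bar R$.}
\end{equation}
We call $u$ \emph{separating} if $\partial_{ab}u\ne0$ for all~$a\ne b$.

An enumeration~$a_0,\ldots,a_{N-1}$ of~$\Omega$ determines a chain of ideals
$$
  \bar R=\bar I_0\supset\bar I_1\supset\cdots\supset\bar I_N=0,
  \qquad\bar I_l=\prod_i(z_i^{\nu_i}),
$$
where $\nu_i=\nu_i(l)$ counts those among $a_0,\ldots,a_{l-1}$ that lie over~$i$.
If $a_l$ lies over~$j$, let $\lambda_l\colon\bar I_l\to A$ be the coefficient
of~$z_j^{\nu_j}$ in the $j$-th component. The kernel of~$\lambda_l$
is~$\bar I_{l+1}$.

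\begin{lemma}\label{Newton}
  Let $u\in\bar R$ be separating, and put
  $e_l(u)=\prod_{h<l}(u-u(a_h))$. Then $e_l(u),\ldots,e_{N-1}(u)$ form a basis
  of~$A[u]\cap\bar I_l$, and
  $$
    \lambda_l(e_l(u))=\prod_{h<l}\partial_{a_la_h}u.
  $$
  The same holds with $A$ replaced by a localisation.
\end{lemma}

\begin{proof}
  It is immediate that $e_l(u)\in\bar I_l$ and that the formula holds.
  In particular, $e_N(u)=0$, so that $e_0(u),\ldots,e_{N-1}(u)$ span~$A[u]$.
  Since $\lambda_h(e_h(u))\ne0$, a linear combination whose first non-zero
  coefficient has index~$h$ lies in~$\bar I_h$, but not in~$\bar I_{h+1}$.
\end{proof}

For a subset~$S\subset\{1,\ldots,s\}$ let $\bar R_S$ be the corresponding factor
of~\eqref{Rbar}. We say that a graded subalgebra~$R\subset\bar R$ is
\emph{locally monogenic} at a prime~$\pp\subset A$ if there are a partition
of~$\{1,\ldots,s\}$ into blocks~$S$ and separating elements
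$u_S\in(\bar R_S)_\pp$ such that
\begin{equation}\label{blocks}
  R_\pp=\prod_S A_\pp[u_S].
\end{equation}

Assume from now on that $R$ is locally monogenic at all primes of height at
most~$2$. Then $\partial_{ab}(R)$ is a non-zero homogeneous ideal of~$A$.
Let $P_{ab}$ be the greatest common divisor of its elements, and set
$$
  m_{ab}=\deg P_{ab}+\delta_{ab}.
$$
If $\pp$ has height at most~$2$, then $\partial_{ab}(R)_\pp$ is a principal ideal
by \eqref{principal} and~\eqref{blocks}. It is therefore generated by~$P_{ab}$,
and we obtain
\begin{equation}\label{local-P}
  P_{ab}A_\pp=
  \begin{cases}
    (\partial_{ab}u_S)\,A_\pp & \text{if $a$ and $b$ lie over the same block~$S$,}\\
    A_\pp & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{proposition}\label{basis}
  Assume in addition that $R$ is a reflexive $A$-module. Then for every
  enumeration of~$\Omega$ there is a homogeneous basis $e_0,\ldots,e_{N-1}$ of~$R$
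  with $e_l\in\bar I_l$,
  $$
    \lambda_l(e_l)=\prod_{h<l}P_{a_la_h}
    \qquad\text{and}\qquad
    \deg e_l=\sum_{h<l}m_{a_la_h}.
  $$
\end{proposition}

\begin{proof}
  Write $R_l=R\cap\bar I_l$ and $D_l=\prod_{h<l}P_{a_la_h}$.
  As the kernel of a map from a reflexive module to the free
  module~$\bar R/\bar I_l$, the module~$R_l$ is reflexive.

  Let $\pp$ be of height at most~$2$. The map~$\lambda_l$ only involves the
  factor of~\eqref{blocks} that belongs to the block~$S$ over which $a_l$ lies.
  By Lemma~\ref{Newton}, $\lambda_l(R_l)_\pp$ is generated by the product of the
  elements~$\partial_{a_la_h}u_S$, taken over all~$h<l$ such that $a_h$ lies
  over~$S$. Together with~\eqref{local-P} this gives
  $\lambda_l(R_l)_\pp=D_lA_\pp$.

  We now show by downward induction that $R_l$ is free, starting with~$R_N=0$.
  If $R_{l+1}$ is free, then $\lambda_l(R_l)=D_lA$ by Lemma~\ref{splitting}.
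  Choose a homogeneous preimage~$e_l\in R_l$ of~$D_l$. Then
  $R_l=Ae_l\oplus R_{l+1}$. Finally, $\lambda_l$ lowers degrees by
  $\sum_{h<l}\delta_{a_la_h}$, which gives the degree of~$e_l$.
\end{proof}

\begin{proposition}\label{generator}
  In the situation of Proposition~\ref{basis}, suppose that $R^0=k$.
  \begin{enumerate}
  \item \label{positive}
    All numbers~$m_{ab}$ are positive.
  \item \label{one-generator}
    If they are all equal to~$m$, then $R$ has a basis of the form
    $1,u,\ldots,u^{N-1}$ with $\deg u=m$. In particular, $R\otimes_Ak$ is
    monogenic.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We may assume $N\ge2$. Given distinct~$a,b\in\Omega$, take an enumeration with
  $a_0=b$ and~$a_1=a$. The basis element~$e_0$ has degree~$0$, and $e_1$
  satisfies
  \begin{equation}\label{e1}
    \deg e_1=m_{ab},\qquad\partial_{ab}e_1=\lambda_1(e_1)=P_{ab}.
  \end{equation}
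  Since $R^0$ has rank one, this proves~\eqref{positive}.

  In case~\eqref{one-generator} the basis elements have the degrees
  $0,m,\ldots,(N-1)m$. Hence $R^m=A^m\oplus ku$ for some~$u$. By~\eqref{e1},
  each~$P_{ab}$ is a $k$-multiple of~$\partial_{ab}u$. It also divides
  $\partial_{ab}u$, so that the two agree up to a unit of~$k$.
  Thus $u$ is separating, and by Lemma~\ref{Newton} the element
  $\lambda_l(e_l(u))$ generates $\lambda_l(R_l)=D_lA$ for every~$l$.
  It follows that the~$e_l(u)$ form a basis of~$R$, and so do the powers
  $1,u,\ldots,u^{N-1}$. For degree reasons, $u^N$ maps to zero in~$R\otimes_Ak$.
\end{proof}

\section{Faces}\label{faces}

\noindent
We return to the notation of the introduction. Characters of~$G$ are regarded as
linear elements of~$A$ by means of the first Chern or Stiefel--Whitney class.
For a prime ideal~$\pp\subset A$, let $K_\pp\subset G$ be the common kernel of
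the characters lying in~$\pp$. It is a subgroup of corank at most the height
of~$\pp$. Every subgroup~$K$ of corank~$r$ arises in this way, namely from the
prime of height~$r$ generated by the characters that are trivial on~$K$.

We recall the Localisation Theorem, cf.~\cite[Section~3.1]{AlldayPuppe}.
The formulation and the proof remain valid for~$G=T$ and integer coefficients,
except that $K_\pp$ may then be disconnected.

\begin{lemma}\label{localisation}
  For every $G$-space~$X$ and every prime~$\pp\subset A$, restriction induces an
  isomorphism $H_G^*(X)_\pp\to H_G^*(X^{K_\pp})_\pp$.
\end{lemma}

\begin{proof}
  If $x\notin X^{K_\pp}$, then there is a character that is trivial on~$G_x$, but
  not on~$K_\pp$. It does not lie in~$\pp$, and it annihilates
  $H_G^*(G/G_x)=H^*(BG_x)$. Now use induction over the equivariant cells
  outside~$X^{K_\pp}$.
\end{proof}

For the rest of this section, $X$ is a connected $G$-space satisfying
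condition~\eqref{reflexive} of Theorem~\ref{main}. The components
$F_1,\ldots,F_s$ of~$X^G$ are $0$-faces, so that $H^*(F_i)=k[z_i]/(z_i^{n_i})$
and $\bar R=H_G^*(X^G)$ is of the form~\eqref{Rbar}. Since $R=H_G^*(X)$ is
torsion-free, Lemma~\ref{localisation} for~$\pp=0$ identifies it with a
subalgebra of~$\bar R$. We say that $a\in\Omega$ \emph{lies in} a subspace
of~$X$ if that subspace contains the component~$F_i$ over whose index $a$ lies.

Let $Y$ be a $2$-face. For the same reason, $H_G^*(Y)$ is a subalgebra
of~$H_G^*(Y^G)$, and both have the same rank. Because $Y$ is equivariantly formal
with monogenic cohomology, we have $H_G^*(Y)=A[u_Y]$ for some homogeneous
element~$u_Y$, whose degree we denote by~$m_Y$. The equality of the ranks
and~\eqref{principal} show that $u_Y$ is separating.
Hence Lemma~\ref{localisation} implies that $R$ is locally monogenic at every
prime~$\pp$ of height at most~$2$, the blocks being given by the components
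of~$X^{K_\pp}$. The polynomials~$P_{ab}$ and the numbers~$m_{ab}$ are therefore
defined.

\begin{lemma}\label{linear-factors}
  Let $a,b\in\Omega$ be distinct.
  \begin{enumerate}
  \item Up to a scalar, $P_{ab}$ is a product of characters.
  \item If $K$ has corank at most~$2$ and $a$, $b$ lie in the same component~$Y$
    of~$X^K$, then $\partial_{ab}u_Y$ is, up to a scalar, a product of characters
    that are trivial on~$K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In the first case we set $K=1$ and~$Y=X$. In both cases the polynomial in
  question divides all elements of~$\partial_{ab}(H_G^*(Y))$. Let $\pi$ be an
  irreducible factor of it, and let $\pp=(\pi)$. If $\pi$ is not proportional to
  a character that is trivial on~$K$, then no non-trivial character is trivial on
  both $K$ and~$K_\pp$. These two groups then generate~$G$, so that
  $Y^{K_\pp}=Y^G$. By Lemma~\ref{localisation} we get
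  $H_G^*(Y)_\pp=H_G^*(Y^G)_\pp$. But $\partial_{ab}$ maps the right-hand side
  onto~$A_\pp$, a contradiction.
\end{proof}

For a subgroup~$K$ of corank at most~$2$, let $m_{ab}(K)$ be the sum
of~$\delta_{ab}$ and the degrees of those linear factors of~$P_{ab}$, counted with
multiplicities, that are trivial on~$K$. Apply~\eqref{local-P} to the prime
generated by the characters that are trivial on~$K$. By
Lemma~\ref{linear-factors}, the product of the factors just mentioned is, up to a
scalar, $\partial_{ab}u_Y$ if $a$ and~$b$ lie in the same component~$Y$ of~$X^K$,
and $1$ otherwise. Hence
\begin{equation}\label{mK}
  m_{ab}(K)=
  \begin{cases}
    m_Y & \text{if $a$ and $b$ lie in the same component~$Y$ of~$X^K$,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}\label{constant}
  The number~$m_{ab}$ does not depend on $a$ and~$b$.
\end{lemma}

\begin{proof}
  It suffices to show $m_{ac}=m_{bc}$ for any three distinct elements
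  $a,b,c\in\Omega$. Since $X$ is connected, we have $m_{ab}>0$ by
  Proposition~\ref{generator}\,(\ref{positive}). Hence there is a subgroup~$K_0$
  of corank one such that $m_{ab}(K_0)>0$. By~\eqref{mK}, $a$ and~$b$ lie in the
  same component of~$X^{K_0}$. They consequently lie in the same component
  of~$X^K$ for every~$K\subset K_0$ of corank at most~$2$. Using~\eqref{mK} once
  more, we find
  \begin{equation}\label{equal}
    m_{ac}(K)=m_{bc}(K)\qquad\text{for all such~$K$.}
  \end{equation}
  A character that is not trivial on~$K_0$ is trivial on exactly one subgroup
  $K\subset K_0$ of corank~$2$. Sorting the linear factors of~$P_{ac}$
  accordingly gives
  $$
    m_{ac}=m_{ac}(K_0)+\sum_K\bigl(m_{ac}(K)-m_{ac}(K_0)\bigr),
  $$
  where the sum runs over these subgroups~$K$ and has only finitely many non-zero
  terms. The same formula holds for~$m_{bc}$, and the claim follows
  from~\eqref{equal}.
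\end{proof}

\section{Proof of Theorem~\protect\ref{main}}

\noindent
We need two standard facts about an arbitrary $G$-space~$X$. First, $X$ is
equivariantly formal if and only if $H_G^*(X)\to H^*(X)$ is surjective, and then
$H^*(X)=H_G^*(X)\otimes_Ak$. (One direction is the Leray--Hirsch theorem, and the
other follows from the Gysin sequences for a chain of subgroups.) Second,
\begin{equation}\label{Betti}
  \dim H^*(X^G)\le\dim H^*(X),
\end{equation}
with equality if and only if $X$ is equivariantly formal,
see~\cite[Section~3.10]{AlldayPuppe}.

\medskip

\noindent
$\hbox{\eqref{global}}\Rightarrow\hbox{\eqref{local}}$:
This is Bredon's theorem; here is the argument. Let $K$ be a subgroup of any
corank, and let $Q$ be the field of fractions of~$H^*(BK)$. By the Leray--Hirsch
theorem, $H_K^*(X)$ is generated by one element as an $H^*(BK)$-algebra.
By Lemma~\ref{localisation} for the group~$K$, the same holds for the $Q$-algebra
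$H^*(X^K)\otimes Q$. For each component~$Y$ of~$X^K$, the local
algebra~$H^*(Y)\otimes Q$ therefore has a principal maximal ideal.
Thus $H^*(Y)$ has at most one indecomposable element up to scalars, which means
that it is monogenic.

\medskip

\noindent
$\hbox{\eqref{local}}\Rightarrow\hbox{\eqref{reflexive}}$:
Free modules are reflexive. Applying~\eqref{Betti} to the $G$-space~$X^K$ and to
the $K$-space~$X$, we get
$$
  \dim H^*(X^G)\le\dim H^*(X^K)\le\dim H^*(X)=\dim H^*(X^G).
$$
So the $G$-space~$X^K$ is equivariantly formal. In particular, $G$ acts trivially
on~$H^0(X^K)$. Each component of~$X^K$ is therefore $G$-stable, and its
equivariant cohomology is a graded direct summand of a free module.

\medskip

\noindent
$\hbox{\eqref{reflexive}}\Rightarrow\hbox{\eqref{global}}$:
We have seen in Section~\ref{faces} that $R=H_G^*(X)$ is locally monogenic at all
primes of height at most~$2$. By Proposition~\ref{basis} it is free, so that $X$
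is equivariantly formal. By Lemma~\ref{constant} and
Proposition~\ref{generator}\,(\ref{one-generator}), the algebra
$H^*(X)=R\otimes_Ak$ is monogenic.

\medskip

Finally, suppose that $H^*(X;\FF_2)=\FF_2[u]/(u^N)$ with~$N\ge3$. Then $u$ has
degree $1$, $2$, $4$ or~$8$ by Adams~\cite{Adams}, and in the last case $N=3$ by
Toda~\cite{Toda}. This completes the proof of Theorem~\ref{main}.

Corollary~\ref{euler} follows because a $T$-space without odd rational cohomology
is equivariantly formal, and because a monogenic algebra concentrated in even
degrees is determined by its dimension and its top degree.

\begin{remark}\label{degree}
  If $X^G$ is disconnected, then $m_{ab}$ is the sum of the numbers~$m_{ab}(K)$
  over all~$K$ of corank one, provided that $a$ and~$b$ lie in different fixed
  point components. By~\eqref{mK}, the degree of the generator of~$H^*(X)$ is
  therefore the sum of the degrees of the generators of all $1$-faces containing
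  these two components. For instance, under the action of a maximal torus of~$F_4$
  any two fixed points of the Cayley plane are joined by four $2$-spheres.
\end{remark}

\section{Integer coefficients}

\noindent
We now prove Theorem~\ref{integral}. In this section $k=\ZZ$ and
$A=H^*(BT;\ZZ)$.

The Serre spectral sequence of the Borel construction degenerates for degree
reasons. Hence $R=H_T^*(X;\ZZ)$ is free over~$A$, and
$H^*(X;\ZZ)=R\otimes_A\ZZ$. The fixed point components have monogenic integral
cohomology, so that $\bar R=H_T^*(X^T;\ZZ)$ is of the form~\eqref{Rbar}.
As before, $R$ is a subalgebra of~$\bar R$ of the same rank. In particular,
$\bar R$ is concentrated in even degrees. Over~$\QQ$, the space~$X$ satisfies the
conditions of Theorem~\ref{main}, and the rational cohomology of each face
vanishes in odd degrees.

\begin{lemma}\label{integral-local}
  The algebra~$R$ is locally monogenic at every prime~$\pp\subset A$ of height at
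  most~$2$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{localisation}, $R_\pp$ is the product of the algebras
  $H_T^*(Y;\ZZ)_\pp$, where $Y$ runs through the components of~$X^{K_\pp}$.
  Each~$Y$ is a connected $T$-manifold, so that the kernel~$K$ of the action
  on~$Y$ is the isotropy group of some point. Hence $K$ is a subtorus, say of
  corank~$r$. It contains~$K_\pp$, and $Y$ is a component of~$X^K$.

  The characters that are trivial on~$K$ are trivial on~$K_\pp$, hence lie
  in~$\pp$. They form a direct summand of~$A^2$ of rank~$r$ and generate a prime
  ideal~$\mathfrak q\subset\pp$ of height~$r$. Thus $r\le2$.

  If $\pp$ contains no prime number, then $A_\pp$ is a $\QQ$-algebra, and
  $H_T^*(Y;\ZZ)_\pp$ is a localisation of~$H_T^*(Y;\QQ)$. We know from
  Section~\ref{faces} that the latter is generated by a separating element.

  If $\pp$ contains a prime number~$p$, then it contains the prime ideal
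  $\mathfrak q+(p)$ of height~$r+1$. So $r\le1$, and $H^*(Y;\ZZ)$ is monogenic by
  hypothesis. It is concentrated in even degrees, which implies
  $H_T^*(Y;\ZZ)=A[u_Y]$ for a lift~$u_Y$ of the generator. This element is
  separating because it is so over~$\QQ$.
\end{proof}

The numbers~$m_{ab}$ associated with~$R$ do not change when we pass to rational
coefficients, since this alters $P_{ab}$ only by a scalar. By
Lemma~\ref{constant} they are all equal. Proposition~\ref{generator}, now
for~$k=\ZZ$, shows that $H^*(X;\ZZ)=\ZZ[u]/(u^N)$. The degree of~$u$ is even.
If $N\ge3$, we reduce modulo~$2$ and apply the theorems of Adams and Toda as
before. This proves Theorem~\ref{integral}.

\section{Examples}\label{examples}

\subsection{Applications}

Goertsches--Wiemeler~\cite{GoertschesWiemeler} showed that a positively curved
GKM manifold whose $2$-faces have dimension at most four has the real cohomology
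of a rank one symmetric space. Theorem~\ref{main} yields a counterpart for
$2$-tori.

\begin{corollary}
  Let $M$ be a closed connected Riemannian manifold of positive sectional
  curvature with an isometric, equivariantly formal action of a $2$-torus.
  If all $2$-faces have dimension at most two, then $M$ has the $\FF_2$-cohomology
  ring of a sphere or a projective space.
\end{corollary}

\begin{proof}
  The faces are closed totally geodesic submanifolds. By the Gauss--Bonnet
  theorem, each $2$-face is a point, a circle, a $2$-sphere or a real projective
  plane. So condition~\eqref{local} holds.
\end{proof}

For a GKM manifold the $1$-faces are points and $2$-spheres, so that the
hypothesis on them in Theorem~\ref{integral} is automatic. Combining that theorem
with the implication $\hbox{\eqref{global}}\Rightarrow\hbox{\eqref{local}}$, we
get the following.

\begin{corollary}\label{GKM}
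  Let $M$ be a closed connected GKM manifold with connected isotropy groups whose
  integral cohomology is torsion-free and vanishes in odd degrees.
  If $H^*(M;\QQ)$ is monogenic, then so is~$H^*(M;\ZZ)$.
\end{corollary}

\subsection{Sharpness of the hypotheses}

It is not enough to look at the $1$-faces, no matter how large the rank is.

\begin{example}
  Let $T$ act on~$X=(S^2)^d$, $d\ge2$, by rotating the factors. This action is
  equivariantly formal, and every $1$-face is a point or a $2$-sphere.
  But $H^*(X)$ needs $d$~generators. The action of~$(\ZZ/2)^d$ on~$(S^1)^d$ by
  reflections is an analogous example for $2$-tori.
\end{example}

In condition~\eqref{reflexive}, injectivity of the restriction to the fixed point
set is not a substitute for reflexivity.

\begin{example}
  We use a space that appears, with credit to Allday, in
  \cite[Section~5]{FranzPuppe}. Let $X$ be the unreduced suspension of~$T$,
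  where~$d\ge3$. By the Mayer--Vietoris sequence, $H_T^*(X)$ consists of the pairs
  in~$A\times A$ with equal constant terms, hence is torsion-free. The action is
  free away from the two poles, so that all $2$-faces are points. Nevertheless,
  $H^*(X)$ has dimension~$2^d$ and trivial products.
\end{example}

Finally, Theorem~\ref{integral} and Corollary~\ref{GKM} fail in the presence of
disconnected isotropy groups.

\begin{example}
  Let $X\subset\mathbb{CP}^{2d}$, $d\ge2$, be the smooth quadric, on which $T$
  acts with the weights $0,\pm t_1,\ldots,\pm t_d$ on the coordinates. Its
  integral cohomology is torsion-free and concentrated in even degrees, and its
  rational cohomology is that of~$\mathbb{CP}^{2d-1}$. The $1$-faces are points,
  lines and conics, and the $2$-faces have monogenic rational cohomology by
  Theorem~\ref{main}. Yet $H^*(X;\ZZ)$ is not monogenic because the $d$-th power
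  of the hyperplane class is divisible by~$2$. The common kernel of the tangential
  weights $t_1+t_2$ and~$t_1-t_2$ is a disconnected isotropy group.
\end{example}

\end{document}
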